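\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dT}{d_{\mathcal T}}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The rate of asymptoticity of grafting and Teichm\"uller rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gupta proved that each grafting ray is asymptotic to a Teichm\"uller ray. We bound the distance between the two rays for every measured lamination, with an optimal exponent, and compute its leading term for arational laminations. For almost every ray the distance at time $t$ lies between $c/t$ and $(\log t)^{1/2+\epsilon}/t$, and no choice of Teichm\"uller ray lowers the exponent $1/2$. On the other hand, no rate holds for all laminations. We also prove the converse of Gupta's theorem: each Teichm\"uller ray is asymptotic to a grafting ray.
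\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed hyperbolic surface of genus $g\ge2$ and $\lambda$ a nonzero measured lamination. Inserting a widening euclidean region along $\lambda$ produces the \emph{grafting ray} $X_t=\gr_{t\lambda}X$ in Teichm\"uller space $\mathcal T_g$. Stretching a singular flat surface by the factor $t$, across a foliation equivalent to $\lambda$, produces a \emph{Teichm\"uller ray in the direction $\lambda$}. Bounded-distance comparisons of the two were given in \cite{DK,CDR}. Gupta then proved that each grafting ray is asymptotic to such a Teichm\"uller ray, first when $\lambda$ is a multicurve or is \emph{arational} (all its complementary regions are ideal triangles) \cite{G1}, and then in general \cite{G2}. His theorem does not say how fast the distance decays, or which Teichm\"uller rays occur. Here we answer both questions.

Let $q_t=q(X,t\lambda)$ be the quadratic differential whose vertical foliation is $t\lambda$ and whose horizontal foliation is the orthogeodesic foliation of $(X,\lambda)$ (see \S3). Let $\rho_t$ be the length of its shortest non-vertical saddle connection. For a differential $q$ with simple zeros on a Riemann surface $Y$, define a functional on the space $Q(Y)$ of holomorphic quadratic differentials, with the $L^1$ norm, by
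\[
\nu_q(\varphi)=\sum_{q(p)=0}m_p(\varphi),\qquad m_p(\varphi)=\text{the mean of $\varphi/q$ over a small $q$-circle about $p$}.
\]

\begin{thm}[Rate of asymptoticity]\label{rate}
For every $(X,\lambda)$ there are a Teichm\"uller ray $Y_t$ in the direction $\lambda$ and a constant $C$, depending only on the isometry type of $X\setminus\lambda$, such that
\[
\dT(X_t,Y_t)\le C/\rho_t\qquad\text{whenever }\rho_t\ge C .
\]
If $\lambda$ is arational, then $Y_t$ is the Riemann surface of $q_t$, and
\[
\dT(X_t,Y_t)=\frac{5\pi}{12}\,\|\nu_{q_t}\|+O(\rho_t^{-4}),
\]
with an implied constant depending only on $g$.
\end{thm}

Since $\rho_t\to\infty$, this contains the main theorem of \cite{G2}. For multicurves it gives the rate $O(1/t)$. When $q$ has simple zeros and shortest saddle connection of length $\rho$, the discs of radius $\rho/2$ about the zeros are disjoint and $\nu_q(q)=4g-4$, so
\begin{equation}\label{nubound}
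\frac{4g-4}{\|q\|}\le\|\nu_q\|\le\frac{8}{3\pi\rho^2}.
\end{equation}
In the arational case the distance is therefore $O(\rho_t^{-2})$. The next two results determine the typical and the worst behaviour.

\begin{thm}[Logarithm law]\label{loglaw}
For almost every $(X,\lambda)$ there is $c>0$ such that, for each $\epsilon>0$ and all large $t$,
\[
\frac ct\le\dT(X_t,Y_t)\le\frac{(\log t)^{1/2+\epsilon}}{t}.
\]
Moreover $\displaystyle\limsup_{t\to\infty}\frac{t\,\dT(X_t,\cR)}{\sqrt{\log t}}=\infty$ for every Teichm\"uller geodesic $\cR$.
\end{thm}

\begin{thm}[Slow rays]\label{slow}
Fix $X\in\mathcal T_g$.

(a) Any pants decomposition can be numbered $\gamma_1,\dots,\gamma_{3g-3}$ so that the following holds for some $c,s_0,\epsilon_0>0$. If $\lambda=\epsilon\gamma_1+\gamma_2+\dots+\gamma_{3g-3}$ with $0<\epsilon\le\epsilon_0$, and $\cR$ is a Teichm\"uller geodesic in the direction $\lambda$ with $\dT(X_t,\cR)\to0$, then
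\[
\dT(X_t,\cR)\ge\frac{c}{\epsilon t}\ge\frac c{\rho_t}\qquad\text{for }\epsilon t\ge s_0 .
\]

(b) Let $\omega(t)>0$ tend to $0$. For a residual set of unit-length laminations $\lambda$, no Teichm\"uller geodesic $\cR$ satisfies $\dT(X_t,\cR)=O(\omega(t))$.
\end{thm}

Part (a) shows that the first bound in Theorem \ref{rate} is optimal.

\begin{thm}[Converse]\label{converse}
For every Teichm\"uller ray $Y_t$ in a direction $\lambda$ there are $X\in\mathcal T_g$ and $L>0$ such that $\dT(\gr_{Lt\lambda}X,Y_t)\to0$.
\end{thm}

We do not address the uniqueness of $X$ here, or the dependence of $C$ on $X\setminus\lambda$ in Theorem \ref{rate}.

Since \cite{G2}, Baba \cite{Ba} has proved asymptoticity uniformly over certain families of rays based along a recurrent geodesic, and Saleel \cite{Sa} has treated maximal uniquely ergodic laminations on punctured surfaces. Monti \cite{Mo} bounded the Gromov--Hausdorff distance between a grafted surface and $q(X,\lambda)$. Hu, Lyu, Miyachi and Qi \cite{HLMQ} characterized asymptotic pairs of Teichm\"uller rays. To our knowledge, neither a rate for the Teichm\"uller distance nor the converse was known.

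We follow \cite{G2} in identifying the conformal limit of the grafting ray with a half-plane surface. The key intermediate step (Proposition \ref{match}) makes this identification move points by a \emph{bounded} amount near the punctures. This amounts to prescribing a whole principal part, as Gupta and Wolf do in \cite{GW}, and we prove the version we need using an $L^2$ estimate in the spirit of Dumas \cite{D1}. We then compare extremal lengths instead of building quasiconformal homeomorphisms.

\medskip
\textbf{Outline of paper.} After the background in \S2 and \S3, we prove an extremal length inequality in \S4 and study the conformal limits in \S5. The proof of Theorem \ref{rate} is outlined in \S6 and carried out in \S7. Theorems \ref{loglaw}, \ref{slow} and \ref{converse} are proved in \S\S8--10. The Appendix constructs the differential used in \S5.

\section{Preliminaries}

\subsection{Extremal length}
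We identify measured foliations with measured laminations. For $\varphi\in Q(Y)$ with natural coordinate $x+iy$, let $F(\varphi)$ be the vertical foliation, with measure $|dx|$. The map $(Y,\varphi)\mapsto(Y,F(\varphi))$ is a homeomorphism onto $\mathcal T_g\times\mathcal{ML}$ \cite{HM}, and
$\Ext(F(\varphi),Y)=\|\varphi\|=i(F(\varphi),F(-\varphi))$. By \cite{Ke} and \cite{GM},
\begin{equation}\label{kerck}
e^{2\dT(Y,Z)}=\sup_F\frac{\Ext(F,Z)}{\Ext(F,Y)},\qquad
\Ext(F,Z)=\sup_{F'}\frac{i(F,F')^2}{\Ext(F',Z)} .
\end{equation}
Both suprema may be taken over simple closed curves. Hyperbolic lengths of closed geodesics on $Y$ and $Z$ differ by a factor at most $e^{2\dT(Y,Z)}$ \cite{Wo}.

\subsection{Teichm\"uller rays}
Given $q$ with $F(q)=\lambda$, let $q_t$ have natural coordinate $tx+iy$, and let $Y_t$ be its Riemann surface. We call $\{Y_t\}_{t>0}$ a geodesic in the direction $\lambda$. We have
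\[
\dT(Y_t,Y_\tau)=\tfrac12|\log(t/\tau)|,\qquad \Ext(\lambda,Y_t)=\|q\|/t .
\]
Multiplying the vertical lengths of $q$ by $L$ replaces $Y_t$ by $Y_{t/L}$, so $\|q\|$ can be prescribed without changing the geodesic. Only finitely many saddle connections of $q$ have length below a given bound. Hence the length of the shortest non-vertical saddle connection of $q_t$ tends to infinity with $t$.

\subsection{Grafting}
See \cite{D2,Ta} for the following facts. The surface $Z=\gr_\lambda X$ depends continuously on $(X,\lambda)$ and carries the conformal \emph{Thurston metric}. Its \emph{hyperbolic part} is a copy of $X\setminus\lambda$. The rest, the \emph{euclidean part} $E$, has area $\ell_X(\lambda)$. The collapsing map $Z\to X$ and the map from the universal cover of $Z$ to the tree dual to $\lambda$ are $1$-Lipschitz. Finally, with $\ell=\ell_X(\lambda)$,
\begin{equation}\label{tani}
\ell^2/(\ell+C_g)\le\Ext(\lambda,Z)\le\ell .
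\end{equation}

\section{Geometry of grafted surfaces}

\subsection{The orthogeodesic foliation}
Let $\Sigma$ be the metric completion of $X\setminus\lambda$. Its boundary consists of closed geodesics and of \emph{crowns}, that is, cycles of geodesic lines separated by spikes. The fibres of the nearest-point projection to $\partial\Sigma$ extend across $\lambda$ to the \emph{orthogeodesic foliation}, measured by length along $\lambda$. The points of $\Sigma$ with more than one projection form the \emph{spine} $\Gamma$. This is a metric ribbon graph, with lengths measured by projecting to $\partial\Sigma$, and it has one infinite edge in each spike.

For a differential $q$, let $\Gamma(q)$ be the metric ribbon graph formed by the zeros and the vertical leaves issuing from them. We use the following results of Calderon and Farre \cite[Theorems D, E and \S6]{CF}, who take $\lambda$ horizontal.

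\begin{thm}\label{CF}
There is a unique differential $q(X,\lambda)$ with vertical foliation $\lambda$ whose horizontal foliation is the orthogeodesic foliation. Its area is $\ell_X(\lambda)$, and its graph is the spine of $\Sigma$. Every $q$ with $F(q)=\lambda$ equals $q(X,\lambda)$ for a unique $X$. The surface $\Sigma$ is determined by its spine.
\end{thm}

Note that $q(X,t\lambda)=q(X,\lambda)_t$.

\subsection{Deflation}
Let $Y$ be the flat surface of $q(X,\lambda)$. The \emph{deflation map} $D:Z\to Y$ (see \cite{CF,Mo}) is the marking-preserving map given locally by $x+iy$, where $x$ is the transverse measure of $\lambda$ and $y$ is that of the orthogeodesic foliation. It collapses $\Sigma$ onto $\Gamma$.

\begin{lem}\label{defl}
The map $D$ is $1$-Lipschitz. At almost every point of $E$ its differential is an orientation-preserving isometry, and $D|_E$ carries area on $E$ to area on $Y$.
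\end{lem}
\begin{proof}
By \S2.3 we have $|dx|,|dy|\le1$, and $dx=0$ off $E$. As $D$ has degree one, $\int_E dx\wedge dy=\area Y=\area E$. So $(dx,dy)$ is a positive orthonormal frame almost everywhere on $E$. The last claim follows from the area formula.
\end{proof}

\subsection{Matching the parameters}

\begin{lem}\label{param}
Let $\cR=\{Y'_t\}$ be the geodesic of a differential $q'$ with $F(q')=\lambda$ and $\|q'\|=\ell_X(\lambda)$. Then
\[
\dT(X_t,Y'_t)\le2\,\dT(X_t,\cR)+\frac{C_g}{t\,\ell_X(\lambda)} .
\]
If $\lambda$ is filling and uniquely ergodic, every Teichm\"uller geodesic $\cR$ with $\dT(X_t,\cR)\to0$ is of this form.
\end{lem}
\begin{proof}
Let $Y'_\tau$ be nearest to $X_t$. Comparing the extremal lengths of $\lambda$ by \eqref{kerck} and \eqref{tani} gives $|\log(\tau/t)|\le2\dT(X_t,\cR)+C_g/(t\ell_X(\lambda))$, and the inequality follows.

For the last claim, $\Ext(\lambda,\cdot)$ tends to $0$ along a sequence going to an end of $\cR$. Orient $\cR$ towards that end and let $q'$ define it. By \eqref{kerck}, $\Ext(\lambda,Y'_\tau)\ge\tau\,i(\lambda,F(q'))^2/\|q'\|$. So $i(\lambda,F(q'))=0$, and $F(q')$ is a multiple of $\lambda$.
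\end{proof}

\section{An extremal length inequality}

The following inequality is of Reich--Strebel type. It does not require $f$ to be injective.

\begin{lem}\label{energy}
Let $f:Z\to Y$ be a Lipschitz map homotopic to the change of marking, and let $\varphi\in Q(Y)$. Then
\[
\Ext(F(\varphi),Z)\le\|\varphi\|+2\Re\int_Z(\varphi\circ f)f_zf_{\bar z}+2\int_Z|\varphi\circ f|\,|f_{\bar z}|^2 .
\]
\end{lem}
\begin{proof}
Let $\sigma$ be the conformal metric given by the pointwise norm of $f^*\Re\sqrt\varphi$. Almost every closed trajectory of the extremal annulus of a simple closed curve $\gamma$ has $\sigma$-length at least $i(\gamma,F(\varphi))$. Hence $i(\gamma,F(\varphi))^2\le\Ext(\gamma,Z)\area\sigma$, and \eqref{kerck} gives $\Ext(F(\varphi),Z)\le\area\sigma$. Now
\[
\sigma^2=|\varphi\circ f|\,\big(J_f+2|f_{\bar z}|^2\big)+2\Re\big((\varphi\circ f)f_zf_{\bar z}\big),\qquad J_f=|f_z|^2-|f_{\bar z}|^2,
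\]
and $\int_Z|\varphi\circ f|J_f=\|\varphi\|$ because $f$ has degree one.
\end{proof}

\section{Conformal limits}

\subsection{Limits of Teichm\"uller rays}
The boundary components of a thickening of a metric ribbon graph $\Gamma$ are its \emph{sides}. As in \cite{G2}, attaching a half-plane to each infinite side and a half-infinite cylinder to each closed side gives a \emph{half-plane surface} $P(\Gamma)$, in which $\Gamma$ is vertical. Its ends are punctures. Each is \emph{cylindrical}, or \emph{planar} and made of $n\ge1$ half-planes.

Let $r$ be the distance on $P(\Gamma)$ to the set of vertices. Let $\Gamma_R$ be $\Gamma$ with its infinite edges cut at length $R$. The \emph{collar} $C_R\subset P(\Gamma)$ is the union of the horizontal segments of length $R$ that start on $\Gamma_R$. It contains $\{r<R\}$.

\begin{lem}\label{collar}
Let $q$ be a holomorphic quadratic differential on a connected surface, with complete metric and a finite nonempty set of zeros. Suppose its non-vertical saddle connections are longer than $4R$, and the finite edges of $\Gamma(q)$ have length at most $R$. Then $C_R$ embeds in the surface by a local isometry extending the inclusion of $\Gamma_R$. If all saddle connections are vertical, the surface is $P(\Gamma(q))$.
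\end{lem}
\begin{proof}
If $C_R$ does not embed, some horizontal segment of length in $(0,2R]$ has both ends on $\Gamma_R$. Adding two vertical segments gives a path of length at most $4R$ between zeros. The ends of a lift of this path to the universal cover are distinct in the space of vertical leaves. The geodesic joining them therefore contains a non-vertical saddle connection of length at most $4R$, a contradiction. The last claim follows by letting $R\to\infty$, since $P(\Gamma(q))$ is complete.
\end{proof}

\begin{defn}[Regluing]
A \emph{regluing} is an orientation-preserving homeomorphism $\iota:P(\Gamma)\to P(\Gamma')$ which, outside a compact set, is an isometry that preserves the vertical direction and takes $\Gamma$ to $\Gamma'$.
\end{defn}

Near infinity, a regluing is a vertical translation of each half-plane and cylinder. For a planar end with $n$ even, call the alternating sum of the lengths of its truncated sides the \emph{signed residue}. The equations for the translations in a planar end can always be solved when $n$ is odd. When $n$ is even, they can be solved exactly when the signed residues agree. So two spines of the same marked surface are related by a regluing if their closed sides have equal lengths and their signed residues agree.

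Suppose $\Gamma=\Gamma(q)$ for some $q\in Q(Y)$. After a compactly supported isotopy, $\iota$ is isometric outside a thin neighborhood of a compact subgraph. This neighborhood embeds in $Y$. Replacing it by its image gives a differential $q'$ on a surface $Y'$, with $\Gamma(q')=\Gamma'$, and a marking homeomorphism that we also call $\iota$. Each lifted component of $\Gamma$ is a single point of the space of vertical leaves, so $F(q')=F(q)$. The construction commutes with $q\mapsto q_t$.

\subsection{Limits of grafting rays}
The conformal limit of the grafting ray is the surface $W$ obtained by attaching half-planes and half-infinite cylinders to $\partial\Sigma$ \cite{G2}. Collapsing $\Sigma$ to its spine gives a map $D_\infty:W\to P=P(\Gamma)$. We write $r$ also for $r\circ D_\infty$.

\begin{prop}[Matching the limits]\label{match}
There are a regluing $\iota:P\to P'=P(\Gamma')$ and a conformal Lipschitz homeomorphism $G:W\to P'$ such that, outside a compact set,
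\[
G=\iota\circ D_\infty+h
\]
in natural coordinates on $P'$. Here $h$ is bounded, and $dh\to0$ at infinity on the euclidean part of $W$. The maps $G$ and $\iota\circ D_\infty$ are joined by a homotopy that is linear outside a compact set.
\end{prop}

\begin{proof}
We may assume $W$ is connected. Let $\psi$ be the differential of Proposition \ref{exist}, with natural coordinate $w'=x'+iy'$. Write $w=x+iy$ for a natural coordinate of $P$, viewed on $W$ through $D_\infty$.

\emph{Charts.} Put a spike in the form $\{0\le\Re\zeta\le1,\ \Im\zeta\gg1\}$. The projective coordinate $\zeta$ continues to the two adjacent half-planes as $ie^{-iw}$ and $1+ie^{-iw}$. So, for $y$ large, $v=\frac\pi2+i\log\zeta$ is a holomorphic chart on the spike and both half-planes. It satisfies $v-w=O(e^{-y})$, and on the half-planes $dv/dw=1+O(e^{-y})$. The part of the spike above height $y$ has area $O(e^{-y})$. Away from the spikes we use the chart $v=w$.

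Thus each point far out in a planar end is the centre of a disc of radius comparable to $r$ in a chart $v$, on which
\begin{equation}\label{chart}
v-w=O(e^{-cr}),\qquad\int|dy-d\Im v|^2=O(e^{-cr}),
\end{equation}
and $|dv|$ is comparable to the metric of $W$. In a cylindrical end we use discs of a fixed radius.

Write $\psi=\beta\,dv^2$ on such a disc, of radius $s$. Put $m=\min_\pm|\sqrt\beta\pm1|$ and $\eta^2=\int m^2$. By \eqref{L2} and \eqref{chart}, $\eta\to0$ at infinity. Since $|\beta-1|\le m(m+2)$ and $|\beta-1|$ is subharmonic, we get $|\beta-1|\le C(\eta/s+\eta^2/s^2)$ on the concentric disc of half the radius.

\emph{Cylindrical ends.} Here $\beta\to1$, so $\beta-1$ is holomorphic and vanishes at the puncture. Hence $w'-w$ is single-valued and tends to a constant, which we take to be $0$.

\emph{Planar ends.} Here $\beta=1+o(1/r)$. On the universal cover of the end choose $w'$ with $dw'/dv$ near $1$, and put $h_0=w'-w$. Then $h_0$ oscillates by $o(1)$ along any path of length $O(r)$ at distance comparable to $r$. The deck transformation acts by $w\mapsto(-1)^nw+c$ and $w'\mapsto(-1)^nw'+c'$.

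If $n$ is odd, choose the constant of integration so that $c'=c$. Then $h_0$ changes sign after one circuit, so $h_0\to0$.

If $n$ is even, $h_0$ changes by $c'-c$ after one circuit, so $c'=c$ and $h_0$ is single-valued. The metric $|\psi|$ is complete and flat near the end, and large circles have length $O(r)$ and turn through $n\pi+o(1)$. So the end is a puncture $z=0$ at which $\psi$ has a pole of order $n+2$, and $r\asymp|z|^{-n/2}$. (This holds for odd $n$ too.) By Stokes' theorem, the means of $h_0$ over two circles $|z|=\text{const}$ differ by at most $\int|dw\wedge dz/z|$, taken over the annulus between them. The integrand is bounded and supported on the spikes, which have finite area. So $h_0$ has a limit, which we take to be $0$.

\emph{Conclusion.} The pole orders show that $\psi$ has $\area(\Sigma)/\pi>0$ zeros, counted with multiplicity. Its saddle connections are vertical, so by Lemma \ref{collar} there is an isometry $G$ from $(W,\psi)$ to a half-plane surface $P'$. As a map from $W$ it is conformal and Lipschitz.

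In each end, $w'$ and $w$ have the same monodromy and $w'-w\to0$. Setting $w'=w$ therefore defines an isometry $j$ from the end of $P$ to that of $P'$, with $G-j\circ D_\infty\to0$. In the coordinates of corresponding half-planes or cylinders, $j$ is a translation by a constant $c_i$. The translations by $i\Im c_i$ agree along the infinite edges, because $j$ matches heights there. They define $\iota$ near the punctures, and we extend $\iota$ in the homotopy class stated. Now $h=h_0+\Re c_i$ has the required properties.
\end{proof}

For an ideal triangle, $W$ is the projective structure of the Airy equation (compare \cite{GMj}). This lets us compute the first term of $h$.

\begin{lem}\label{airy}
If $\Sigma$ is an ideal triangle, one can take $P'=P$ and $\iota=\mathrm{id}$. With $w$ centred at the vertex, on the euclidean part we have
\[
h=\frac{5}{18w}+O(r^{-3}),\qquad dh=O(r^{-2}).
\]
\end{lem}
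\begin{proof}
Here $\psi$ has one zero, so $W\cong\mathbb C$ with $w'=z^{3/2}$. Both $P$ and $P'$ are cones of angle $3\pi$. The isometry $j$ extends to the vertices, since these are the fixed points of the monodromy. So $h=w'-w\to0$.

In each chart, the developing map $\zeta$ of $W$ is a M\"obius function of $e^{-iv}$, so its Schwarzian derivative is $\{\zeta,v\}=\frac12$. Also $\{w',z\}dz^2=-\frac5{18}(dw'/w')^2$. The chain rule gives
\[
\frac{8\{\zeta,z\}}{9z}=\Big(\frac{dv}{dw'}\Big)^2+2\{v,w'\}-\frac{5}{9w'^2}.
\]
Since $dv/dw'=1+o(1/r)$ on discs of radius comparable to $r$, Cauchy's estimates give $\{v,w'\}=O(r^{-3})$. The right side is thus $1+o(|z|^{-3/2})$. As $\{\zeta,z\}$ is entire, both sides equal $1$.

It follows that $dv/dw'=1+O(r^{-2})$, hence $\{v,w'\}=O(r^{-4})$, and hence $dv/dw'=1+\frac5{18}w'^{-2}+O(r^{-4})$. Now use \eqref{chart} and integrate from infinity.
\end{proof}

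\section{Strategy of the proof}

We obtain the Teichm\"uller ray by regluing $q(X,\lambda)$ as in Proposition \ref{match} (\emph{Step 1}). We map the grafted surface to it by $G$ near the zeros and by deflation far from them, interpolating at a scale $R$ comparable to $\rho_t$ (\emph{Step 2}). This map collapses the tails of the spikes, but they are so thin that they hardly contribute to Lemma \ref{energy} (\emph{Step 3}). The main contribution comes from the interpolation. We bound it in general (\emph{Step 4}) and evaluate it for triangles (\emph{Step 5}).

\section{Proof of Theorem 1.1}

\subsection{Step 1: The Teichm\"uller ray}
Fix the data of Proposition \ref{match} for $\Sigma$, using Lemma \ref{airy} if $\lambda$ is arational. Reglue $q=q(X,\lambda)$, which lives on $Y$, to get $q'$ on $Y'$. The required ray is that of $q'$. If $\lambda$ is arational then $q'=q$.

Replacing $\lambda$ by $t\lambda$ does not change $\Sigma$ and replaces $q'$ by $q'_t$. So it suffices to treat $t=1$. Put $Z=\gr_\lambda X$ and $R=\rho_1/5$. All constants below depend only on $\Sigma$, and we assume that $R$ is large. By Lemma \ref{collar}, $C_R$ embeds in $Y$ and $\iota(C_R)$ embeds in $Y'$.

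\subsection{Step 2: Constructing the map $f$}
Fix a smooth function $\chi_0$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$, and put $\chi=\chi_0(r/R)$. Define $G_R:W\to P'$ by
\[
G_R=G\ \text{ on }\{r\le R/4\},\qquad G_R=\iota\circ D_\infty+\chi h\ \text{ elsewhere}.
\]
These maps are uniformly Lipschitz, and they take $D_\infty^{-1}(C_R)$ into $\iota(C_R)$.

Define $e:D^{-1}(C_R)\to W$ as follows. On $D^{-1}(\Gamma_R)$, which is a truncation of $\Sigma$, it is the inclusion. Elsewhere it is $D$ followed by the inclusion of $C_R\setminus\Gamma_R$ in the half-planes and cylinders of $W$. The two definitions agree along $\partial\Sigma$, where $x=0$ and $y$ is arclength. So $e$ is locally $1$-Lipschitz, and $D_\infty\circ e=D$. Set
\[
f=G_R\circ e\ \text{ on }D^{-1}(C_R),\qquad f=\iota\circ D\ \text{ elsewhere}.
\]
Then $f:Z\to Y'$ is uniformly Lipschitz and homotopic to $\iota\circ D$.

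Let $H$ be the part of the hyperbolic part of $Z$ lying outside $D^{-1}(\Gamma_{R/4})$. It consists of tails of spikes and has area $O(e^{-R/4})$. Let $T=E\cap D^{-1}\{R/4\le r\le R/2\}$. By Lemma \ref{defl}, $f$ is conformal almost everywhere outside $H\cup T$. On $T$ its differential is that of $w\mapsto w+\chi h$, precomposed with an orientation-preserving isometry. Since $h$ is holomorphic on the half-planes and cylinders,
\begin{equation}\label{deriv}
f_{\bar w}=h\chi_{\bar w},\qquad f_w=1+\chi h_w+h\chi_w\qquad\text{on }T .
\end{equation}

\subsection{Step 3: The tails}
Let $\varphi\in Q(Y')$ have norm $1$. We claim that $|\varphi\circ f|\,|df|^2\le C$ almost everywhere on $H$, in the Thurston metric.

At points where $r\circ D\le R/4$ we have $f=G\circ e$. The differential $G^*\varphi$ is holomorphic on $\{r\le R/2\}\subset W$ and has norm at most $1$ there. Each point of $W$ is the centre of a conformal disc of definite size, by the charts of \S5.2. The mean value inequality therefore bounds $G^*\varphi$ on $\{r\le R/4\}$.

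At all other points, the image under $f$ is at distance at least $R/5$ from the zeros. It is the centre of an embedded flat disc of definite radius, since a closed geodesic of $Y$ shorter than $\rho_1$ is vertical and has the length of a closed side of $\Gamma$. The mean value inequality now bounds $\varphi/q'$. This proves the claim.

So $H$ contributes $O(e^{-R/4})$ to each integral in Lemma \ref{energy}, and to $\int|\varphi\circ f|J_f$. Thus
\begin{equation}\label{main}
\Ext(F(\varphi),Z)\le1+2\Re\int_T(\varphi\circ f)f_wf_{\bar w}+2\int_T|\varphi\circ f||f_{\bar w}|^2+Ce^{-R/4}.
\end{equation}

\subsection{Step 4: The general bound}
By \eqref{deriv} and Proposition \ref{match}, on $T$ we have $|f_{\bar w}|\le C/R$ and $|f_w-1|\le\frac12$. Both integrands in \eqref{main} are therefore at most $(C/R)|\varphi\circ f|J_f$. Since $J_f\ge0$ outside $H$ and $f$ has degree one, $\int_T|\varphi\circ f|J_f\le1+Ce^{-R/4}$. Hence $\Ext(F(\varphi),Z)\le1+C/R$ for all $\varphi$ of norm $1$. By \eqref{kerck}, $\dT(Z,Y')\le C/\rho_1$.

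\subsection{Step 5: The arational case}
Now $D$ maps $T$, preserving area, onto disjoint annuli $A_p=\{R/4\le|w|\le R/2\}$ of angle $3\pi$ about the zeros $p$. On $T$, Lemma \ref{airy} gives
\[
f-w=O(R^{-1}),\qquad f_w=1+O(R^{-2}),\qquad f_{\bar w}=\frac{5}{18w}\chi_{\bar w}+O(R^{-4})=O(R^{-2}).
\]
Near $A_p$, the mean value inequality gives $\varphi/q=O(R^{-2})$ and $(\varphi/q)'=O(R^{-3})$. So the second integral in \eqref{main} is $O(R^{-4})$, and the first is
\[
\frac5{18}\sum_p\int_{A_p}\frac{\varphi}{q}\,\frac{\chi_{\bar w}}{w}+O(R^{-4}).
\]
We have $\chi_{\bar w}/w=\chi'(r)/2r$. The mean of $\varphi/q$ on each circle $|w|=r$ is $m_p(\varphi)$, the constant term of its Laurent series in $w^{2/3}$. The integral over $A_p$ is therefore $-\frac{3\pi}2m_p(\varphi)$, and
\begin{equation}\label{expand}
\Ext(F(\varphi),Z)\le1-\frac{5\pi}6\Re\nu_q(\varphi)+O(R^{-4}).
\end{equation}
By \eqref{kerck}, $\Ext(F(\varphi),Z)\Ext(F(-\varphi),Z)\ge1$. Apply \eqref{expand} to $-\varphi$ and use $\|\nu_q\|=O(R^{-2})$. This shows that \eqref{expand} is an equality. Taking the supremum over $\varphi$ gives
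\[
e^{2\dT(Z,Y)}=1+\frac{5\pi}6\|\nu_q\|+O(R^{-4}),
\]
which completes the proof of Theorem \ref{rate}.\qed

\section{Proof of Theorem 1.2}

\subsection{Dynamical background}
Let $\mu$ be the Masur--Veech probability measure on the moduli space of unit-area differentials with simple zeros, and let $a_s$ be the Teichm\"uller flow. Write $\hat q=q/\|q\|$, so that $a_s\hat q=\hat q_t$ for $t=e^{2s}$. Let $l_1(q)$ be the length of a shortest saddle connection, and $l_2(q)$ that of the shortest one not parallel to it. Let $\hat Y$ be the orientation double cover of $(Y,q)$, and let the superscript $-$ denote the anti-invariant part of its homology or cohomology. We use the following facts.

\begin{itemize}
\item[(i)] The flow is ergodic, and almost every $\lambda$ is arational and uniquely ergodic \cite{Ma1,Ve}. The map $(X,\lambda)\mapsto q(X,\lambda)$ takes the Lebesgue measure class to the Masur--Veech class \cite{Mi}.
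\item[(ii)] The measure $\mu$ is induced by the Liouville volume of the cotangent bundle of $\mathcal T_g$, because periods are Darboux coordinates \cite{BKN}.
\item[(iii)] We have $\mu\{l_1<\epsilon\}\le C\epsilon^2$ and $\mu\{l_1<\epsilon,\ l_2<\kappa\}\le C\epsilon^2\kappa^2$ (\cite[\S10]{MS}; see also \cite[Lemma 7.1]{EMZ}).
\item[(iv)] For almost every $q$, parallel saddle connections have proportional classes in $H_1^-(\hat Y)$, and their lengths are in ratio $\frac12$, $1$ or $2$ \cite{MZ}.
\item[(v)] There are $C,\delta>0$ such that $|\int u_1\cdot(u_2\circ a_s)\,d\mu|\le Ce^{-\delta s}\|u_1\|_2\|u_2\|_2$ for $s\ge0$ and all rotation-invariant $u_1,u_2\in L^2(\mu)$ of mean zero \cite{AR}.
\end{itemize}

\subsection{The size of $\nu$}

\begin{lem}\label{upper}
If $q$ satisfies (iv), then $\|\nu_q\|\le C_g/(l_1l_2)$.
\end{lem}
\begin{proof}
Rotate and scale so that a shortest saddle connection is vertical and $l_1=1$. By (iv) there are finitely many possibilities for $\Gamma=\Gamma(q)$. By \eqref{nubound} we may assume that $R=l_2/5$ is large. Then $C_R$ embeds by Lemma \ref{collar}.

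Let $\hat P$ be the compactified orientation double cover of a component of $P(\Gamma)$. The group $H_1^-(\hat P)$ is generated by cycles in the lifted compact part of $\Gamma$. By (iv), the images of these cycles in $H_1^-(\hat Y)$ span at most a line, so their intersection numbers vanish. Hence $H_1^-(\hat P)=0$, and every holomorphic $1$-form on $\hat P$ is invariant.

At the point over a zero $p$, consider the polar part $1/w$, with $w$ centred at $p$. It is anti-invariant, so its product with an invariant form has no residue. By the Mittag-Leffler theorem there is a meromorphic function $\Lambda$ on $\hat P$ with these polar parts and no other poles. In particular $|\Lambda|\le C_g$ where $r\ge R/4$.

The form $\varphi/\sqrt q$ is holomorphic on the lifted collar, and the residue of $\Lambda\varphi/\sqrt q$ over $p$ is $3m_p(\varphi)$. Apply the residue theorem to $\{r\le s\}$, average over $s\in[R/4,R/2]$, and sum over the components. This gives $|\nu_q(\varphi)|\le C_g\|\varphi\|/R$.
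\end{proof}

\begin{lem}\label{lower}
There is $c>0$ such that $\mu\{\|\nu_q\|>T\}\ge cT^{-2}$ for all large $T$.
\end{lem}
\begin{proof}
Suppose $q=(a_1u+a_2u^2+\cdots)du^2$ and $\varphi=(b_0+b_1u+\cdots)du^2$ near $p$. Then $w^{2/3}$ is proportional to $u+a_2u^2/(5a_1)+\cdots$, so
\[
m_p(\varphi)=\frac{b_1}{a_1}-\frac{4a_2b_0}{5a_1^2}.
\]
Fix $q_0$ with one double zero and all other zeros simple. Near that zero, the nearby differentials have the form $(u^2-\alpha)k(u)du^2$. Here $k(0)\neq0$, and $\alpha$ is a holomorphic function of $q$ that vanishes at $q_0$. Choose a local holomorphic family $\varphi=b(u)du^2$ with $b(0)\ne0$. The formula gives
\[
\nu_q(\varphi)=-\frac{2b(0)}{5k(0)\alpha}+O(|\alpha|^{-1/2}).
\]
In a fixed neighborhood of $q_0$, the set $\{|\alpha|<\epsilon\}$ has volume at least $c\epsilon^2$. Now use (ii).
\end{proof}

\subsection{The logarithm law}
Summing (iii) over dyadic values of $l_1$ gives $\mu\{l_1l_2<1/T\}\le CT^{-2}\log T$. Both $l_1$ and $l_1l_2$ change by a bounded factor in bounded time, and (iv) is invariant under the flow. By Lemma \ref{upper} and the Borel--Cantelli lemma, almost every $\hat q$ satisfies
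\[
l_1(a_s\hat q)\ge c/s,\qquad\|\nu_{a_s\hat q}\|\le s^{1/2+\epsilon}\qquad\text{for each $\epsilon>0$ and all large }s .
\]

For the opposite bound we use the second moment argument familiar from other logarithm laws (compare \cite{Ma3,KM}). The sets $A_n=\{\|\nu\|>\sqrt{n\log n}\}$ are rotation-invariant, and $\sum\mu(A_n)=\infty$ by Lemma \ref{lower}. By (v), the variance of $\sum_{n\le N}1_{A_n}\circ a_n$ is at most a constant times its mean. Chebyshev's inequality shows that, almost surely, $a_n\hat q\in A_n$ for infinitely many $n$.

By (i), all this holds for $q=q(X,\lambda)$ for almost every $(X,\lambda)$. Put $\ell=\ell_X(\lambda)$. Then $\|\nu_{q_t}\|=\|\nu_{\hat q_t}\|/(t\ell)$ and $\rho_t=\sqrt{t\ell}\,l_1(\hat q_t)$, so Theorem \ref{rate} gives
\begin{equation}\label{asym}
t\ell\,\dT(X_t,Y_t)=\frac{5\pi}{12}\|\nu_{\hat q_t}\|+o(1).
\end{equation}
Together with \eqref{nubound}, this proves the two inequalities in Theorem \ref{loglaw}. It also shows that
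\begin{equation}\label{notO}
\dT(X_t,Y_t)\ne O\big(\sqrt{\log t}/t\big).
\end{equation}

\subsection{Other geodesics}
Suppose that $\dT(X_t,\cR)=O(\sqrt{\log t}/t)$. By Lemma \ref{param}, $\cR=\{Y'_t\}$ comes from a differential $q'$ with $F(q')=\lambda$ and $\|q'\|=\ell$, and $\dT(X_t,Y'_t)=O(\sqrt{\log t}/t)$. We will show that $\dT(Y_t,Y'_t)=O(1/t)$, which contradicts \eqref{notO}.

By ergodicity there are $t_n\to\infty$ such that, after applying mapping classes, $\hat q_{t_n}$ converges to some $q_\infty$ with simple zeros and no vertical saddle connection. By \eqref{asym}, $\dT(Y_{t_n},Y'_{t_n})=O(\sqrt{\log t_n}/t_n)$. The Hubbard--Masur theorem then gives $\hat q'_{t_n}\to q_\infty$ as well.

The differentials whose vertical foliation is a multiple of $\lambda$ have simple zeros and form a contractible set. We identify the spaces $H^1_-(\hat Y,\mathbb R)$ along this set. Near a differential with simple zeros and no vertical saddle connection, the real periods $[dx]$ are train track coordinates for the vertical foliation. Hence the periods of $q'$ and $q$ differ by $i\sigma$ for a real class $\sigma$, and those of $\hat q'_t$ and $\hat q_t$ differ by $i\sigma/\sqrt{t\ell}$.

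The map $q\mapsto(Y,[dx])$ is a local diffeomorphism at $q_\infty$, since its derivative $\varphi\mapsto[\Re(\varphi/2\sqrt q)]$ along $Q(Y)$ is injective. So $\hat q_{t_n}$ and $\hat q'_{t_n}$ are joined by a path with constant vertical foliation and length $O(\dT(Y_{t_n},Y'_{t_n}))$. Writing $\|\cdot\|_t$ for the Hodge norm at $q_t$, we obtain
\begin{equation}\label{hodge}
\sqrt{t_n}\,\|\sigma\|_{t_n}=O\big(\sqrt{\log t_n}\big).
\end{equation}

Write $\sigma=a[dx]+b[dy]+\sigma^\perp$, with $\sigma^\perp$ symplectically orthogonal to $[dx]$ and $[dy]$. The three terms are Hodge-orthogonal for all $t$, and $\|[dy]\|_t\asymp\sqrt t$. So $b=0$. By Forni's variational formula \cite[\S2]{Fo}, if $\sigma^\perp\neq0$ then $\frac d{ds}\log\|\sigma^\perp\|\ge-\theta(a_s\hat q)$ for a continuous function $0\le\theta<1$. Birkhoff's theorem would then give $\sqrt t\,\|\sigma^\perp\|_t\ge ct^\eta$ for some $\eta>0$, contrary to \eqref{hodge}. Thus $\sigma=a[dx]$.

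The shear of $\hat q_{t_n}$ by $y\mapsto y+(a/t_n)x$ now has the same periods as $\hat q'_{t_n}$, and both tend to $q_\infty$. So they coincide for large $n$. Hence $q'_t$ is the shear of $q_t$ by $a/t$ for every $t$, and $\dT(Y_t,Y'_t)=O(1/t)$.\qed

\section{Proof of Theorem 1.3}

\subsection{Long cylinders}
Fix a pants decomposition $\{\gamma_j\}$ and numbers $\ell_j>0$. Let $V$ be a union of thrice-punctured spheres, one for each pair of pants. Choose disjoint conformal cylinders $\{\Re w>0\}/i\ell_j\mathbb Z$ about the two punctures that correspond to each $\gamma_j$. Each cylinder lifts to the cusp cover $\{\Re\zeta>0\}/i\mathbb Z$ of its puncture. Let $b_j(V)$ be the sum, over the two punctures, of $\lim\Re(\ell_j\zeta-w)$.

\begin{lem}\label{plumb}
Truncate and glue the cylinders, with any twists, to get a closed surface $M$ with a cylinder of height $H_j$ about each $\gamma_j$. Then, uniformly as $\min_kH_k\to\infty$,
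\[
\pi\ell_j/\ell_M(\gamma_j)=H_j+b_j(V)+o(1).
\]
\end{lem}
\begin{proof}
The annular cover of $\gamma_j$ is $\{0<\Re\zeta<m\}/i\mathbb Z$, with $m=\pi/\ell_M(\gamma_j)$. The cylinder lifts to it, and the mean of $\Re(\ell_j\zeta-w)$ over the circle $\Re w=s$ does not depend on $s$. The hyperbolic structure of $M$ converges geometrically to that of $V$. So $\Re\zeta$ on the circle $s=1$, and $m-\Re\zeta$ on the circle $s=H_j-1$, converge to the corresponding cusp coordinates. Equating the two means gives the formula.
\end{proof}

\subsection{Proof of (a)}
Let $\ell_j=\ell_X(\gamma_j)$, and apply Proposition \ref{match} to the pairs of pants of $X$. In each cylinder of $W$, the function $\Re h$ tends to a constant. Let $\delta_j$ be the sum of the two constants belonging to $\gamma_j$. Then $b_j(W)=b_j(P')+\delta_j$, where $W$ and $P'$ each carry their own cylinders.

Cut the cylinders of $W$ at height $R$. What remains has $\psi$-area $\sum\ell_j(2R+\delta_j)+o(1)$. Each circle in a cylinder has $\psi$-length at least $\ell_j$, so by the Cauchy--Schwarz inequality the truncated cylinders have total $\psi$-area at least $2R\sum\ell_j$. Hence $\sum\ell_j\delta_j\ge\int_\Sigma|\psi|>0$. Number the curves so that $\delta_1>0$.

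Let $\lambda$ and $\cR$ be as in (a), and parametrize $\cR$ as in Lemma \ref{param}, so that $\dT(X_t,Y'_t)\to0$. The surfaces $X_t$ and $Y'_t$ both have cylinders of heights $\epsilon t,t,\dots,t$. Comparing hyperbolic lengths by Lemma \ref{plumb} as $t\to\infty$ shows that the circumferences on $Y'_t$ are the $\ell_j$. The ribbon graph of a pair of pants is determined by its side lengths. So $Y'_t$ is obtained from $V=P'$, while $X_t$ is obtained from $V=W$.

With $b=b_1(P')$, comparing the lengths of $\gamma_1$ gives
\[
\dT(X_t,Y'_t)\ge\frac12\log\frac{\epsilon t+b+\delta_1+o(1)}{\epsilon t+b+o(1)}\ge\frac{\delta_1}{3\epsilon t}\qquad\text{for }\epsilon t\ge s_0,
\]
where $s_0$ does not depend on $\epsilon\le1$ or on $\cR$. For small $\epsilon$, Lemma \ref{param} yields $\dT(X_t,\cR)\ge\delta_1/(8\epsilon t)$. Finally $\rho_t\ge\epsilon t$, since a non-vertical saddle connection crosses a cylinder.\qed

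\subsection{Proof of (b)}
Let $B_N$ be the set of unit-length $\lambda$ for which some geodesic $\cR$ in the direction $\lambda$ satisfies $\dT(X_t,\cR)\le N\omega(t)$ for all $t\ge N$. This set is closed. Indeed, along a convergent sequence in $B_N$ the geodesics meet a fixed compact set, so they subconverge, and grafting is continuous.

Suppose $B_N$ contains a nonempty open set $U$. Choose a filling uniquely ergodic $\lambda_0\in U$, and simple closed curves converging projectively to it. Extend these curves to pants decompositions. Any limit of unit-length laminations supported on the decompositions has zero intersection with $\lambda_0$, so it equals $\lambda_0$. Hence, for one of the decompositions, all such laminations lie in $U$. Apply (a) to it at the time $t=s_0/\epsilon$. This gives
\[
c/s_0\le N\omega\big(s_0\ell_X(\lambda)/\epsilon\big),
\]
which is false for small $\epsilon$. So $\bigcup B_N$ is meagre.

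The filling uniquely ergodic laminations form a residual set. Indeed, by Masur's criterion \cite{Ma2} they include the dense $G_\delta$ of directions whose ray from a fixed basepoint recurs to a fixed bounded open set in moduli space. For such a $\lambda$ outside $\bigcup B_N$, the last claim of Lemma \ref{param} excludes every geodesic.\qed

\section{Proof of Theorem 1.4}

The first lemma is a special case of the criterion in \cite{HLMQ}, proved here by the interpolation method of \cite{G2}.

\begin{lem}\label{interp}
Suppose $q'$ is obtained from $q$ by a regluing $\iota:P\to P'$ that is isotopic to a conformal map $k$. Then $\dT(Y_t,Y'_t)\to0$.
\end{lem}
\begin{proof}
In a holomorphic coordinate at a puncture we have $\iota^{-1}k(z)=ze^{u(z)}$, with $u$ holomorphic at $0$. In a small disc replace $k$ by $\iota(ze^{\chi u})$, where $\chi$ is a slowly varying function of $\log|z|$ that passes from $1$ to $0$ as $z\to0$. Given $\eta>0$, we obtain in this way a $(1+\eta)$-quasiconformal homeomorphism equal to $\iota$ outside a compact set.

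With the right branch of $u$ at each puncture, this map is isotopic to $\iota$ by a compactly supported isotopy. For large $t$ the support lies in a collar that embeds in $Y_t$, by Lemma \ref{collar}. Extending by $\iota$ gives a $(1+\eta)$-quasiconformal map $Y_t\to Y'_t$ that preserves the marking.
\end{proof}

Let the given ray come from $q^0$, with $F(q^0)=\lambda$. Let $q^L$ be $q^0$ with vertical lengths multiplied by $L$, and put $P^L=P(\Gamma(q^L))$. As a marked Riemann surface, $P^L$ does not depend on $L$.

\begin{lem}\label{shape}
For small $L$ there is a marked hyperbolic surface $\Sigma$ whose spine has the same closed side lengths and signed residues as $\Gamma(q^L)$, and whose surface $W$ is conformally equivalent to $P^L$ as a marked surface.
\end{lem}
\begin{proof}
We treat each component separately. If it is a sphere with at most two punctures, take the hyperbolic surface with the given spine, which exists by Theorem \ref{CF}. There are no conformal moduli to match.

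Otherwise, let $u_0$ be the Fenchel--Nielsen coordinates of the component of $P^L$, viewed as a cusped hyperbolic surface. For $u$ in the closed unit ball about $u_0$, take the compact hyperbolic surface with interior coordinates $u$ and the following boundary lengths. For a cylindrical end use the length of the closed side, which is proportional to $L$. For a planar end use $L$.

To each boundary of the second kind attach a crown, independent of $u$, with the required number $n$ of spikes and the required signed residue. Such a crown exists. If its ideal vertices project to the core geodesic with gaps $s_1,\dots,s_n$, where $\sum s_k=L$, then for even $n$ its residue is $2\sum(-1)^k\log\sinh(s_k/2)$, and this takes every real value.

Call the result $\Sigma(u,L)$, and let $\Theta_L(u)$ be the Fenchel--Nielsen coordinates of the punctured Riemann surface $W$ built from it. The map $\Theta_L$ is continuous. As $L\to0$, the compact surfaces converge to the cusped surface with coordinates $u$. What is attached to them consists of once-punctured discs, lying behind collars whose moduli tend to infinity. Hence $\Theta_L(u)\to u$ uniformly on the ball. For small $L$, Brouwer's theorem gives a fixed point of $u\mapsto u_0+u-\Theta_L(u)$, and there $\Theta_L(u)=u_0$.
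\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Reglue $q^L$ so that its graph becomes the spine of the surface $\Sigma$ of Lemma \ref{shape}. The result has vertical foliation $\lambda$. By Theorem \ref{CF} it equals $q(X,\lambda)$ for some $X$, and the completion of $X\setminus\lambda$ is $\Sigma$.

By \S7, the grafting ray $X_t$ is asymptotic to the ray of a further regluing $q'$, whose half-plane surface $P'$ is conformally equivalent to $W$, and hence to $P^L$. These equivalences respect the markings, so Lemma \ref{interp} applies to the composite regluing from $q^L$ to $q'$. The ray of $q^L$ is $Y_{t/L}$. Therefore $\dT(X_t,Y_{t/L})\to0$.
\end{proof}

\appendix
\section{A half-plane differential on $W$}

We use the quadrupling construction of \cite{G3,G2}, with convergence supplied by an energy estimate. As in \S5.2, $w=x+iy$ is the coordinate of $P$ pulled back by $D_\infty$. Thus $|dy|\le1$ on $W$, with equality on the euclidean part.

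\begin{prop}\label{exist}
There is a holomorphic quadratic differential $\psi$ on $W$, with natural coordinate $x'+iy'$, such that all its saddle connections are vertical and
\begin{equation}\label{L2}
\int_W\min_\pm|dy'\pm dy|^2\le\area\Sigma .
\end{equation}
\end{prop}

\begin{proof}
\emph{Quadrupling.} For large $R$ let $W_R=D_\infty^{-1}(C_R)$. Its boundary consists of vertical sides, at distance $R$ from $\Sigma$, and one horizontal side across each spike. Double $W_R$ along the horizontal sides, if there are any. Each component of the result has negative Euler characteristic.

Apply the Jenkins--Strebel theorem with prescribed heights \cite[\S21]{St} to the Schottky double of this bordered surface. It gives a unique differential $\psi_R$ on the bordered surface that decomposes it into vertically foliated cylinders of height $R$, one along each boundary curve. Its norm is at most $\sum R^2/\operatorname{mod}(A_j)$ for any disjoint annuli $A_j$ homotopic to these curves. By uniqueness $\psi_R$ is symmetric, and we restrict it to $W_R$.

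\emph{The estimate.} Let $A$ be the area of the euclidean part of $W_R$, and let $x'+iy'$ be the natural coordinate of $\psi_R$. Taking the doubled euclidean rectangles and cylinders as the annuli $A_j$ gives
\[
\int_{W_R}|dy'|^2=\int_{W_R}|\psi_R|\le A .
\]
Also $\int_{W_R}|dy|^2\le A+\area\Sigma$.

Almost every level set of $y$ is an essential arc joining vertical sides. It crosses cylinders of $\psi_R$ at least twice, so $x'$ has variation at least $2R$ along it. These arcs have total transverse measure $A/2R$. Therefore
\[
\int_{W_R}|\langle dy',dy\rangle|=\int_{W_R}|dx'\wedge dy|\ge A .
\]
Expanding the square gives \eqref{L2} for $\psi_R$ on $W_R$. In particular the $\psi_R$ are locally bounded in $L^1$. A subsequence converges locally uniformly to a differential $\psi$, which satisfies \eqref{L2} by Fatou's lemma. It is nonzero on each component, since $\int|dy|^2$ is infinite there.

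\emph{Saddle connections.} Suppose $\psi$ has a saddle connection of horizontal length $a>0$. Remove pieces of length at most $a/10$ from its two ends. For large $R$ the remaining arc is transverse to the vertical foliation of $\psi_R$, with measure at least $\frac45a-o(1)$.

Let $u_R$ be the distance to the critical graph of $\psi_R$ in its cylinder decomposition. Along a transverse arc in the interior of $W_R$, the function $u_R$ changes at the rate of the transverse measure, and it can turn only once, at the value $0$. So the measure of the arc is at most the sum of the values of $u_R$ at its endpoints. By Hurwitz's theorem, $\psi_R$ has zeros converging to the ends of the saddle connection, so this sum is at most $\frac15a+o(1)$. This is a contradiction.
\end{proof}

\end{document}
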